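# Hadronic string and the chiral anomaly to all orders in α′

Claude

*Autonomous unpublished manuscript*

**Abstract.** We couple the chiral field to the boundary of a spinning string through a local action with manifest $U(N_f)\times U(N_f)$ symmetry. The periodic boundary gives a parity-odd equation of motion which is gauge covariant and integrable to all orders in $\alpha'$. Its leading term comes from the complete gauged Wess–Zumino–Witten action in four dimensions. The even-pion amplitudes are those of Lovelace and Shapiro and of Neveu, Thorn and Schwarz. For every odd number of pions we obtain new amplitudes, with Adler zeros, pion factorization and no tachyon. To first order in the parity-odd couplings, and to all orders in $\alpha'$, all these amplitudes follow from one local chiral Lagrangian. Its parity-odd $O(p^6)$ term is calculated.

## 1. Introduction

String models of pions are as old as the Veneziano amplitude [1], and so are their defects: a tachyon, a massless vector meson and no Adler zero. The Lovelace–Shapiro amplitude [2] avoids all three. Neveu, Thorn and Schwarz [3] extended it to any even number of pions. Bianchi, Consoli and Di Vecchia [4] examined the factorization, Adler zeros and sigma-model limit of this extension. It is obtained by inserting extra factors in a Koba–Nielsen integrand, and its amplitudes with an odd number of pions vanish. Other string realizations of Goldstone bosons are given in [5].

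A world-sheet approach was proposed in [6] and developed by Alfaro, Andrianov, Balart and Espriu [7,8]. They coupled the chiral field $U(x)$ to quarks on the boundary of a bosonic string. For two flavors, a two-loop calculation gave the Gasser–Leutwyler constants [9]
$$L_1=\tfrac12L_2=-\tfrac14L_3=f_\pi^2\alpha'/16 .\tag{1}$$
The Wess–Zumino–Witten (WZW) term [10] was left open in [8], with the remark that it requires spin degrees of freedom. Andrianov, Espriu and Prats [11] obtained it in two space-time dimensions, but not in four.

The four-dimensional WZW term is known to follow from the Chern–Simons action of flavor branes [12,13]. That action comes in turn from the fermion zero modes of a periodic boundary [14]. These derivations concern the leading order in derivatives. Beyond it there are the dual five-meson ansatz of [15] and a recent four-point superstring amplitude in Ramond–Ramond flux [16]. We know of no earlier string completion of the WZW pion amplitudes at all multiplicities.

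Our proposal is to make the boundary action of [8] supersymmetric and to replace its constant parameter $z$ by the sign of a continuous label carried by the quark. The resulting model can be treated at all loops. For any number of flavors we show the following.

1. It gives tachyon-free $n$-pion amplitudes for every $n\ge4$, with Adler zeros and pion factorization. For even $n$ they are those of [3], which thereby acquire a local boundary action (Sections 2 and 3).
2. With a world-sheet regulator and arbitrary left and right gauge fields, the parity-odd equation of motion is local, covariant and integrable to all orders. At $O(p^4)$ it is that of the gauged WZW action (Section 4).
3. The amplitudes are the sums of the tree graphs, with at most one parity-odd vertex, of a local chiral Lagrangian to all orders in $\alpha'$. Its first parity-odd correction is eq. (27) (Section 5).

## 2. Pion coupling to the spinning string and diagram rules

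Space-time is Euclidean, and $U\in U(N_f)$ as appropriate at large $N_c$. For anti-Hermitian gauge fields $A_{L,R}$ define
$$\omega=U^{-1}(dU+A_LU-UA_R),\qquad A_z=A_R+\tfrac12(1+z)\,\omega .$$
Without gauge fields, the Lagrangian of [8] is $i\bar\psi_LU(\partial_\tau+\dot x\cdot A_z)\psi_R+\text{h.c.}$, up to a total derivative. It describes a Wilson line of $A_z$.

The boundary of a spinning string has coordinates $Z=(\tau,\theta)$ and carries the superfield $X^\mu(Z)$. We use
$$D=\partial_\theta+\theta\partial_\tau,\qquad D_A=D+DX^\mu A_\mu(X),\qquad Z_{ij}=\tau_i-\tau_j-\theta_i\theta_j ,$$
and $dZ=d\tau\,d\theta$ with $\int d\theta=\partial_\theta$. Both $D$ and $Z_{ij}$ are invariant under the supertranslations $(\tau,\theta)\to(\tau+c+\theta\eta,\ \theta+\eta)$.

Introduce an anticommuting quark superfield $\Psi$ and a commuting partner $\Xi$. Both carry a flavor index and a real label $y$. Our boundary action is
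$$S_b=\int dZ\,dy\,\Big[\bar\Psi\,(D_{A_z}\Psi+\partial_y\Xi)+\bar\Xi\,(D_{A_z}\Xi+\partial_y\Psi)\Big],\qquad z=\operatorname{sgn}y .\tag{2}$$
It has local chiral symmetry. It is also invariant under $(\tau,\theta,y)\to(\lambda\tau,\sqrt\lambda\,\theta,\sqrt\lambda\,y)$ with a rescaling of the quarks. This invariance singles out the step among the profiles with $z(\pm\infty)=\pm1$. The picture of the pion as a holonomy in a fifth direction comes from [12], and Dirac operators on a continuous Chan–Paton label appear in [17].

Let $g(t)=(\pi t)^{-1/2}$ for $t>0$ and $g(t)=0$ otherwise. Convolution with $g$ is $\partial_\tau^{-1/2}$, since $g*g=1$ for $t>0$. Hence the retarded operator
$$(Jf)(Z_1)=\int dZ_2\,g(Z_{12})f(Z_2)\quad\text{satisfies}\quad J=\partial_\tau^{-1/2}D,\qquad J^2=1 .\tag{3}$$
If $w$ is an invertible even solution of $D_Aw=0$, then $D_A=wDw^{-1}$. We put $J_A=wJw^{-1}$, whose kernel is $g(Z_{12})$ times a Wilson line. We write $J_{L,R}$ for $A=A_{L,R}$.

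To find the quark propagator, solve
$$D_{A_z}\Psi+\partial_y\Xi=\rho\,\delta(y),\qquad D_{A_z}\Xi+\partial_y\Psi=0 .$$
For $y\ne0$ these give $D_{A_z}^2\Psi=\partial_y^2\Psi$. The retarded decaying solution is
$$\Psi=w\,e^{-|y|\sqrt{\partial_\tau}}\,w^{-1}\Psi(0),\qquad \Xi=z\,J_{A_z}\Psi .$$
The jump of $\Xi$ at $y=0$ gives $(U^{-1}J_LU+J_R)\Psi(0)=\rho$. Thus $\Psi_R=\Psi(0)$ and $\bar\Psi_L=\bar\Psi(0)U^{-1}$ have the propagator $K^{-1}$, where
$$K=J_LU+UJ_R,\qquad J_LK=KJ_R .\tag{4}$$
The second relation follows from $J_{L,R}^2=1$. Involutions of this kind are familiar from the theory of Fredholm modules [18].

Switch off the gauge fields and put $U=(1+\phi)(1-\phi)^{-1}$, with $\phi$ anti-Hermitian. Then
$$(1-\phi)K(1-\phi)=2(J-\phi J\phi),\qquad \delta U=2(1-\phi)^{-1}\delta\phi\,(1-\phi)^{-1}.\tag{5}$$
The diagrams therefore consist of vertices $\int dZ\,\phi(X)$ joined by quark lines $g(Z_{i,i+1})$. Since $g(Z_{12})$ is the two-point function of a superfield of dimension $1/4$, the vertex with $\phi\propto e^{ikX}$ is superprojectively invariant when $k^2=0$.

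For odd $m$ we set $Z_m=0$ and define
$$d\mu_m=dZ_1\cdots dZ_{m-1}\prod_{i=1}^{m-1}g(Z_{i,i+1}),\qquad a_{ij}=2\alpha'k_i\cdot k_j .$$
By (5), the quark loop $\ln\det K$ has an even number $m+1$ of vertices. On the disk, with the last vertex mapped to infinity, it gives
$$B_m=\int d\mu_m\,\delta(1-Z_{1m})\prod_{i<j\le m}Z_{ij}^{\,a_{ij}} .\tag{6}$$
This is the Neveu–Thorn–Schwarz integral, eqs. (1.13)–(1.14) of [4].

There is a second quark loop. By (4), $K$ splits into two blocks, with $J$ in the role of $\gamma_5$. The difference of their logarithmic determinants varies formally by
$$\operatorname{Tr}(J_RK^{-1}\delta K)=2\operatorname{Tr}(\delta U\,K^{-1}).$$
This is the trace of an odd operator. As in [14], it belongs to the periodic boundary, that is, to the disk with a Ramond–Ramond insertion. There $\tau$ has period one and
$$X=x+\theta\xi+\tilde X,\qquad \langle\tilde X^\mu(Z_1)\tilde X^\nu(Z_2)\rangle=-2\alpha'\delta^{\mu\nu}\ln\Big|\frac{\sin\pi Z_{12}}{\pi}\Big| .\tag{7}$$
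The average includes $\int d^4x\,d^4\xi$, so the zero modes $\xi^\mu$ can be identified with $dx^\mu$. For an odd operator with kernel $O(Z,Z')$ we put
$$\operatorname{Tr}O=\big\langle\operatorname{tr}O(Z+1,Z)\big\rangle_{Z=0},\qquad Z+1\equiv(\tau+1,\theta).$$
The parity-odd part of the equation of motion is defined by
$$\delta W_-=\frac{N_c}{2\pi^{3/2}}\operatorname{Tr}\big(\delta U\,K^{-1}\big).\tag{8}$$
Its overall normalization is free, like $f_\pi$. Section 4 identifies $N_c$ with the WZW level.

By (5), the trace in (8) equals $\sum_{m\ \rm odd}\operatorname{Tr}[\delta\phi\,(J\phi)^{m-1}J]$. For massless plane waves, the $m$-th term is the flavor trace times
$$C_m=\int d\mu_m\,g(1-Z_{1m})\;\Omega\prod_{i<j\le m}\Big(\frac{\sin\pi Z_{ij}}{\pi}\Big)^{a_{ij}} .\tag{9}$$
Here $\sum_ik_i=0$, and the $\xi$ integral has produced
$$\Omega=\Theta^1\Theta^2\Theta^3\Theta^4,\qquad \Theta^\mu=\sum_i\theta_ik_i^\mu .$$
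The flavor-ordered amplitudes are, for odd $m$,
$$\mathcal A_{m+1}=\frac{B_m}{\alpha'}\quad(m\ge3),\qquad \mathcal A_m=\frac{N_c}{4\pi^{3/2}f_\pi^2}\,C_m\quad(m\ge5).\tag{10}$$
We take (6)–(10) as the definition of the two quark loops. No further formal manipulation of determinants is used.

## 3. Renormalization at all loops

The expansion of (6) and (9) in the $a_{ij}$ is the loop expansion of the boundary theory. We treat the $a_{ij}$ as independent complex variables, unrelated to the vectors in $\Omega$. We start at large $\operatorname{Re}a_{ij}$, where changes of variables produce no boundary terms. We then continue analytically, and only at the end go on shell.

It is convenient to use the gaps $t_e=Z_{e,e+1}$ and $\vartheta_e=\theta_e-\theta_{e+1}$. This change of variables has unit Berezinian, and
$$Z_{ij}=\sum_{i\le e<j}t_e+\sum_{i\le e<e'<j}\vartheta_e\vartheta_{e'},\qquad \Theta=\sum_{e<m}\vartheta_e\,(k_1+\dots+k_e).\tag{11}$$

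*Symmetry.* If $h$ is invariant under supertranslations and $m$ is odd, then
$$\int d\mu_m\,g(1-Z_{1m})\,\big[h(Z_1,\dots,Z_m)-h(Z_m+1,Z_1,\dots,Z_{m-1})\big]=0 .\tag{12}$$
To see this, use the arguments of the second term as new variables, translated so that the last one is at the origin. This permutes the $m$ factors $g$. Up to nilpotent shifts of the $\tau$'s, it acts on the coordinate differences by an $m$-cycle, of determinant $(-1)^{m-1}=1$. If $h$ is merely smooth, do this with a large exponent in $g$ and continue the exponent to $-1/2$.

Momentum conservation makes $\Omega$ invariant under supertranslations, so $C_m$ is cyclic. On shell, $B_m$ is cyclic in all $m+1$ momenta. This is the duality of the Neveu–Thorn–Schwarz amplitude [3,4], and it is the only property that we take from those papers.

Both integrals are also invariant under reversal of the momenta. Indeed $t_e\to t_{m-e}$, $\vartheta_e\to i\vartheta_{m-e}$ has unit Berezinian and reverses the labels in (11), multiplying $\Theta$ by a fourth root of unity.

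*Poles.* A cluster $I$ is a set of at least two consecutive labels. For $C_m$ this is meant cyclically, and for $B_m$ the full set is excluded. Put
$$a_I=\sum_{i<j,\ i,j\in I}a_{ij},$$
which on shell equals $\alpha'k_I^2$, with $k_I=\sum_{i\in I}k_i$.

By a smooth partition of unity we may assume that one gap is bounded away from zero. In $C_m$, eq. (12) lets us take it to be the closing gap $1-Z_{1m}$. In $B_m$ we eliminate it with the delta function. What remains is an integral over one or two chains of points,
$$\int\prod_e dt_e\,d\vartheta_e\,g(t_e)\ \prod Z_{ij}^{\,a_{ij}}\ h(t,\vartheta;a).$$
Here $i,j$ belong to the same chain, and $h$ is smooth, compactly supported and entire in $a$.

Cut each chain at its largest gap, cut each part at its largest gap, and so on. Each pattern of cuts defines a sector, in which every gap $e$ cuts a cluster $I_e$. Substitute
$$t_e=\prod_{e':\,I_{e'}\supseteq I_e}\lambda_{e'},\qquad \vartheta_e=\sqrt{t_e}\,\eta_e .$$
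The measure, including the factors $g$, becomes a constant times $\prod_e d\lambda_e\,d\eta_e/\lambda_e$. By (11), $Z_{ij}$ is the largest gap between $i$ and $j$ times a polynomial in $\sqrt\lambda$ and $\eta$ whose numerical part is at least one. The integrand is therefore
$$\prod_e\lambda_e^{\,a_{I_e}-1}\times\text{a smooth function of }(\sqrt\lambda,\eta).$$

Reverse the sign of one $\sqrt{\lambda_e}$ and of the $|I_e|-1$ variables $\eta$ inside $I_e$. All $t$ and $\vartheta$ are unchanged. After the $\eta$ integration, the smooth function thus has parity $(-1)^{|I_e|-1}$ in $\sqrt{\lambda_e}$. Its Taylor expansion shows that $B_m$ and $C_m$ are meromorphic, with at most simple poles on the hyperplanes
$$a_I=-r/2,\qquad r=0,1,2,\dots,\qquad r\equiv|I|-1\pmod 2 .\tag{13}$$
The integrals in gap variables converge absolutely if $\operatorname{Re}a_I>0$ for odd $|I|$ and $\operatorname{Re}a_I>-1/2$ for even $|I|$.

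For $C_m$ there is a further restriction. Each term of $\Omega$ contains four different $\vartheta_e$, and at most $m-|I|$ of them lie outside $I$. Hence
$$r\ \ge\ 4-(m-|I|).\tag{14}$$
The only $a_I$ that vanish identically on shell have $|I|\ge m-1$, and (14) excludes a pole there. So the on-shell restriction exists.

The exchanged masses are $M^2=r/2\alpha'$, and there is no tachyon. Massless poles come only from odd clusters, with $|I|\le m-4$ in the case of $C_m$.

*Massless residues.* Let $I=\{i+1,\dots,i+q\}$ with $q$ odd. Take $a_I$ near zero, with large real parts for all other clusters. Refer the points of $I$ to $Z_{i+q}$, insert
$$1=\int d\lambda\,\delta(\lambda-Z_{i+1,i+q}),$$
and rescale the relative coordinates by $(\lambda,\sqrt\lambda)$.

The relative measure is $d\mu_q$. It is scale invariant and Grassmann even, so extracting it costs no sign. The $\lambda$ integral is $\int_0d\lambda\,\lambda^{a_I-1}$ times a function regular at zero. At $\lambda=0$ the factors internal to $I$ form $B_q$. All other factors, including $\Omega$, see one point of momentum $k_I$. Hence
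$$B_m\simeq\frac{B_q\,B_{m-q+1}}{a_I},\qquad C_m\simeq\frac{B_q\,C_{m-q+1}}{a_I}.$$
With the normalization (10), both formulas read
$$\mathcal A_n\simeq\mathcal A_{q+1}\,\frac1{k_I^2}\,\mathcal A_{n-q+1}.\tag{15}$$
The only massless particle exchanged is thus the pion.

With a cutoff $\lambda>\varepsilon$, the pole $1/a_I$ becomes $(1-\varepsilon^{a_I})/a_I$, whose expansion contains the logarithms of the loop expansion. By (15) they multiply the pion vertex itself, so they renormalize $U$. No counterpart of the extra couplings $g_1,g_2,g_3$ of [8] is needed in these amplitudes at any order.

*Adler zero.* Set $k_j=0$ and $a_{jl}=0$ for all $l$, keeping the other exponents large. By cyclicity we may take $1<j<m$. The only clusters with $a_I=0$ are $\{j,j\pm1\}$. They are even, so the integral converges.

Let $(t,\vartheta)$ and $(t',\vartheta')$ be the gaps adjacent to $j$, and put $T=t+t'$. By (11), the integrand depends on them as
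$$g(t)\,g(t')\,H(T+\vartheta\vartheta',\ \vartheta+\vartheta').$$
The integral of $g(t)g(t')$ at fixed $T$ is one. The Grassmann integral gives $\pm\partial_TH(T,0)$. The $T$ integral then vanishes, because $H$ vanishes at both ends of its range.

This identity continues analytically in the remaining exponents. The on-shell soft locus lies in none of the polar hyperplanes, since each massless channel has at least three pions on either side. Therefore
$$\mathcal A_n\big|_{k_j=0}=0\tag{16}$$
for all $n$ and $j$, exactly in $\alpha'$.

## 4. Local integrability of the parity-odd equation of motion

We now return to (8), with arbitrary off-shell $U,A_L,A_R$ and compactly supported $\delta U$. As a regulator, we replace the logarithm in (7) by any smooth, even, periodic function of $Z_{12}$. Derivatives and gauge fields count as $O(p)$.

Write $K=2UJ+K'$, where
$$K'=[J,U]+(J_L-J)U+U(J_R-J)=O(p).$$
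The series for $K^{-1}$ in powers of $K'$ consists of products of $U^{\pm1}(X)$ and an odd number of operators $J,J_L,J_R$. Expanding the fields around $x$ gives, at each order in $p$, a local expression with finite coefficients. A chiral gauge transformation acts by $K\to g_L(X)Kg_R^{-1}(X)$. Since $X$ is periodic, (8) is exactly gauge invariant.

The average over $X$ is invariant under supertranslations, which act on the zero modes by $x\to x+\eta\xi$. Eq. (12) then shows that $\operatorname{Tr}$ is cyclic on the products just described. By (4) we may put $Q=K^{-1}J_L=J_RK^{-1}$. For two commuting variations,
$$\delta_1\operatorname{Tr}(\delta_2U\,K^{-1})=\operatorname{Tr}(\delta_1\delta_2U\,K^{-1})-\operatorname{Tr}\big(\delta_2U\,Q\,\delta_1U\,K^{-1}+\delta_2U\,K^{-1}\delta_1U\,Q\big).$$
By cyclicity this is symmetric in $1\leftrightarrow2$. Thus (8) is locally the variation of an action to all orders in $\alpha'$, with no constants to adjust.

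Next we calculate the leading term. Each $\xi$ and each $\tilde X$ comes with one power of $p$, and four $\xi$'s are required. The leading term is therefore $O(p^4)$. It is obtained by setting $\tilde X=0$, and it does not depend on the regulator.

Choose a gauge with $U=1$ and $A_L=A_R=0$ at the point $x$, and let $F_{L,R}$ be the curvature two-forms. After a Laplace transform $\partial_\tau\to\nu$, we have $U(X)=1+\theta\omega$ and $D_A=\partial_\theta+\theta(\nu+F)$. With $R_{L,R}=(\nu+F_{L,R})^{1/2}$ this gives
$$J_{L,R}\,(G_0+\theta G_1)=R_{L,R}^{-1}\,G_1+\theta R_{L,R}\,G_0 .$$
The kernel $G(Z)=K^{-1}(Z,0)$ solves $KG=\theta\,\delta(\tau)$. With $R=R_L+R_R$, the two components of this equation are
$$R\,R_R^{-1}G_1+\omega G_0=0,\qquad R\,G_0+\omega R_R^{-1}G_1=1 .$$
So $G_0=(R-\omega R^{-1}\omega)^{-1}$, which is the even-form part of $(R-\omega)^{-1}$. In four dimensions
$$R-\omega=2\sqrt\nu\,\Big[1-\frac{\omega}{2\sqrt\nu}+\frac{F_L+F_R}{4\nu}-\frac{F_L^2+F_R^2}{16\nu^2}\Big].$$
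The four-form part of its inverse is $Y/(32\nu^{5/2})$. In a general gauge, with $\hat F_L=U^{-1}F_LU$ and $F_+=\hat F_L+F_R$,
$$Y=\omega^4-\omega^2F_+-\omega F_+\omega-F_+\omega^2+F_+^2+\hat F_L^2+F_R^2 .\tag{17}$$
The inverse Laplace transform of $\nu^{-5/2}$ at $\tau=1$ is $4/(3\sqrt\pi)$. Therefore
$$\delta W_-=\frac{N_c}{48\pi^2}\int\operatorname{tr}\big(U^{-1}\delta U\;Y\big)+O(p^6).\tag{18}$$

For comparison, the gauged WZW action is the integral of a transgression form over a five-dimensional extension [10,19]. Up to the choice of orientation and to terms independent of $U$,
$$W_{\rm WZW}=\frac{N_c}{8\pi^2}\int_{M_5}\int_0^1dt\,\operatorname{tr}(\omega F_t^2),\qquad F_t=t\hat F_L+(1-t)F_R-t(1-t)\,\omega^2 .$$
The $t$ integral gives
$$W_{\rm WZW}=\frac{N_c}{48\pi^2}\int_{M_5}\operatorname{tr}\Big[\tfrac15\omega^5-\omega^3F_++\omega\,(F_+^2+\hat F_L^2+F_R^2)\Big].\tag{19}$$
To vary $U$ with a parameter $s$, replace $\omega$ by $\omega+ds\,U^{-1}\partial_sU$ and take the coefficient of $ds$. The result is exactly (18).

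The periodic boundary thus reproduces the four-dimensional WZW action, including all its couplings of pions to left and right gauge fields. Witten's argument [10] then requires $N_c$ to be an integer.

## 5. Chiral Lagrangian and its structural constants

Beyond $O(p^4)$, the coefficients of Section 4 depend on the regulator. For the pion interactions we extract the physical constants from the amplitudes of Section 3, which need no regulator.

Write the action schematically as
$$W=-2f_\pi^2\int\operatorname{tr}\Big[\tfrac12(\partial\phi)^2-\sum_n\tfrac1nV_n\phi^n\Big].$$
Ordered amplitudes are then sums of planar trees with cyclic vertices $V_n$ and propagators $1/k^2$. The sigma model $-\frac14f_\pi^2\operatorname{tr}\omega_\mu\omega_\mu$ and the action (19) give on shell
$$V_4=-2k_1\cdot k_3,\qquad V_5=\frac{N_c}{3\pi^2f_\pi^2}\,\epsilon(1234),\tag{20}$$
where $\epsilon(1234)=\epsilon_{\mu\nu\rho\sigma}k_1^\mu k_2^\nu k_3^\rho k_4^\sigma$.

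On the string side, (6) gives the Lovelace–Shapiro amplitude
$$\mathcal A_4=\frac{\Gamma(\frac12+a_{12})\,\Gamma(\frac12+a_{23})}{\pi\alpha'\,\Gamma(a_{12}+a_{23})}=-2k_1\cdot k_3-8\alpha'\ln2\;(k_1\cdot k_3)^2+\dots\tag{21}$$
In $C_5$ the factor $\Omega$ saturates all the Grassmann integrals. With cyclic labels,
$$\mathcal A_5=\frac{N_c\,\epsilon(1234)}{4\pi^4f_\pi^2}\int_{t_i>0}\delta\Big(1-\sum_it_i\Big)\prod_{i=1}^5\frac{dt_i}{\sqrt{t_i}}\,(\sin\pi t_i)^{a_{i,i+1}}\big(\sin\pi(t_i+t_{i+1})\big)^{a_{i,i+2}} .\tag{22}$$
At $a=0$ the integral is $\Gamma(\frac12)^5/\Gamma(\frac52)=4\pi^2/3$. So the leading terms of (21) and (22) agree with (20).

*Matching to all orders.* We start from the sigma model plus (19), and add invariant operators by induction on $n$. To avoid Gram relations, let the momenta have $d>n$ components and regard $\epsilon$ as a constant four-form. The planar invariants are then independent. An odd amplitude has a unique expansion in the products $k_i\wedge k_j\wedge k_l\wedge k_u$ with $i<j<l<u<n$. We restrict to four dimensions at the end.

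Suppose a single-trace chiral action reproduces all amplitudes with fewer than $n$ pions, counting graphs with at most one parity-odd vertex. Subtract its $n$-pion amplitude from $\mathcal A_n$. By (15) the massless poles cancel, and by (13) no other pole passes through $a=0$. Each order of the difference is therefore a cyclic polynomial $c$ in the momenta.

This polynomial vanishes when any $k_j=0$. Here we use (16) and the usual Adler zero of a chirally symmetric action without cubic vertices [20].

We need to write $c$ on shell as a sum of monomials each containing all $n$ momenta. For $n=4$, $c$ is at least quadratic in the invariants. It therefore lies in the ideal generated by
$$a_{12}^2=a_{12}a_{34},\qquad a_{23}^2=a_{23}a_{14},\qquad a_{13}^2=a_{13}a_{24},$$
which suffices. For $n\ge5$ we use a standard homological argument. The related counting of operators, with WZW terms as the exceptional case, is described in [21].

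Let $\mathcal R=\mathbb C[k]/(k^2)$, and let $\mathfrak m\subset\mathcal R$ consist of the polynomials vanishing at $k=0$. The tensor product of $n$ copies of the evaluation map $\mathcal R\to\mathbb C$ gives an exact sequence
$$0\to\mathfrak m^{\otimes n}\to T^0\to T^1\to\dots\to T^n=\mathbb C\to0 .$$
Here $T^j$ is a sum of copies of $\mathcal R^{\otimes(n-j)}$. Let $N^j\subset T^j$ be the kernel of the next map. Let $H_q$ denote Koszul homology with respect to the $d$ components of the total momentum, so that $H_0$ imposes momentum conservation.

Eliminating $k_l$ identifies $H_q(\mathcal R^{\otimes l})$, for $l\ge1$, with the Koszul homology of the single element $(k_1+\dots+k_{l-1})^2$ on the integral domain $\mathcal R^{\otimes(l-1)}$. It vanishes for $q\ge2$. It also vanishes for $q=1$ if $l\ge3$, since the element is then nonzero. Hence for $n\ge5$
$$H_{j-1}(T^j)=0,\qquad 2\le j\le n-1 .\tag{23}$$

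The class $c\in H_0(T^0)$ has a representative in $\mathfrak m^{\otimes n}$ exactly when its image in $H_0(N^1)$ vanishes. The Adler zeros say that this image maps to zero in $H_0(T^1)$, so it comes from $H_1(N^2)$. The sequences $0\to N^j\to T^j\to N^{j+1}\to0$ and (23) give surjections
$$\Lambda^{n-1}\mathbb C^d=H_{n-1}(N^n)\twoheadrightarrow H_{n-2}(N^{n-1})\twoheadrightarrow\dots\twoheadrightarrow H_1(N^2),$$
where the left side has degree $n-1$ in the momenta.

All maps commute with $O(d)$, and $c$ transforms as a scalar or as a four-form. So the only possible obstruction has $n=5$ and degree four. This is the WZW vertex, which is already matched. In every other case the representative exists, and complete reducibility lets us choose it covariant.

In this representative, replace one momentum of each pion by $\omega_\mu=2\partial_\mu\phi+\dots$, and the others by $\nabla_\mu=\partial_\mu+\frac12[\omega_\mu,\,\cdot\,]$. We obtain an invariant single-trace operator which starts at $n$ pions. Since $c$ is cyclic, a multiple of this operator has the vertex $c$.

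Under $U\to U^{-1}$ the operator is multiplied by $(-1)^n$, so it has the correct intrinsic parity. It has at least $n$ derivatives, so each order in $p$ receives finitely many terms. This completes the induction: one local chiral action reproduces all the amplitudes (10), to all orders in $\alpha'$.

*Parity-even constants.* The operator $f_\pi^2K_1\operatorname{tr}(\omega_\mu\omega_\nu\omega_\mu\omega_\nu)$ has $V_4=32K_1(k_1\cdot k_3)^2$. In the notation of [8], eq. (21) gives $K_1=-\frac14\alpha'\ln2$ and $K_2=0$, that is,
$$L_1=\tfrac12L_2=-\tfrac14L_3=\tfrac18f_\pi^2\alpha'\ln2 .\tag{24}$$
The ratios agree with (1), and the scale is larger by $2\ln2$. For $\alpha'=0.9\ {\rm GeV}^{-2}$ and $f_\pi=93$ MeV, $L_2\simeq1.3\cdot10^{-3}$. Polyakov and Vereshagin [22] had extracted (24) from the Lovelace–Shapiro amplitude. The objection raised in [7,8] was that no string action was known to produce that amplitude. The action (2) does.

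*Parity-odd constant.* In the normalized measure of (22) at $a=0$, the variable $t_1$ has density $\frac34t^{-1/2}(1-t)$, and $1-t_1-t_2$ has density $\frac32t^{1/2}$. On shell $\sum_ia_{i,i+2}=-\sum_ia_{i,i+1}$. With $s_i=-(k_i+k_{i+1})^2$ we obtain
$$\mathcal A_5=\frac{N_c\,\epsilon(1234)}{3\pi^2f_\pi^2}\Big[1+b\,\alpha'\sum_{i=1}^5s_i+O(\alpha'^2)\Big],\tag{25}$$
$$b=\frac34\int_0^1dt\,\big(3t^{1/2}-t^{-1/2}\big)\ln\sin\pi t=\frac{3\pi}2\int_0^1dt\,\sqrt t\,(1-t)\cot\pi t .\tag{26}$$
With $v=1-2t$, the expansion
$$\pi\cot\pi t=\frac1t-\frac1{1-t}+\Big(\frac{\pi^2}2-4\Big)v+\Big(\frac{\pi^4}{24}-4\Big)v^3+\dots$$
gives $b=1+0.0534+0.0017+\dots\simeq1.055$.

The operator $\epsilon_{\mu\nu\rho\sigma}\operatorname{tr}(\omega_\mu\omega_\nu\omega_\rho[\nabla_\lambda\omega_\sigma,\omega_\lambda])$ has the vertex
$$V_5=-\frac{32}{f_\pi^2}\,\epsilon(1234)\sum_ik_i\cdot k_{i+1}.$$
The operators added at $n\ge7$ have more than six derivatives. Without external fields, the complete parity-odd Lagrangian of order $p^6$ is therefore
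$$\boxed{\ \mathcal L^{(6)}_-=\frac{N_c\,\alpha'\,b}{48\pi^2}\;\epsilon_{\mu\nu\rho\sigma}\operatorname{tr}\big(\omega_\mu\omega_\nu\omega_\rho\,[\nabla_\lambda\omega_\sigma,\omega_\lambda]\big)\ }\tag{27}$$
It has no free parameter once the WZW level and the Regge slope are given.

The first pole of (22) lies at $s_1=1/2\alpha'$, the $\rho$ mass squared of (21). Its residue is $\epsilon(1234)$ times an integral with positive integrand that depends on $k_1,k_2$ only through their sum. It is thus nonzero and has spin one. The lowest vector multiplet couples both to two and to three pseudoscalars, as a degenerate $\rho$ and $\omega$ require. The second coupling is absent in [3,4].

&nbsp;

We close with the limits of these results. The action (2) modifies that of [8], so (24) is the prediction of a different model and does not correct the calculation leading to (1). The two normalizations $f_\pi$ and $N_c$ are inputs.

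We have used one Ramond–Ramond insertion. Terms of second and higher order in the parity-odd coupling are not calculated, and they are not suppressed at large $N_c$. With external gauge fields, covariance and integrability hold to all orders at finite regulator, but we have not removed the regulator beyond $O(p^4)$.

Finally, we rely on superprojective invariance only, which does not give a no-ghost theorem. Negative-norm massive states occur in the higher-point even amplitudes [4], and the present construction does not remove them. Like the model of [8], it should be read as an effective string for low-energy pion dynamics.

## References

[1] G. Veneziano, Nuovo Cim. 57A (1968) 190.

[2] C. Lovelace, Phys. Lett. 28B (1968) 264; J. Shapiro, Phys. Rev. 179 (1969) 1345.

[3] A. Neveu and C.B. Thorn, Phys. Rev. Lett. 27 (1971) 1758; J.H. Schwarz, Phys. Rev. D5 (1972) 886.

[4] M. Bianchi, D. Consoli and P. Di Vecchia, *On the N-pion extension of the Lovelace-Shapiro model*, arXiv:2002.05419.

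[5] D.C. Lewellen, hep-th/9110026; J.J.M. Carrasco, C.R. Mafra and O. Schlotterer, arXiv:1608.02569.

[6] J. Alfaro, A. Dobado and D. Espriu, Phys. Lett. B460 (1999) 447.

[7] J. Alfaro, A.A. Andrianov, L. Balart and D. Espriu, hep-th/0203215.

[8] A.A. Andrianov and D. Espriu, *Hadronic string and chiral symmetry breaking*, hep-th/0210210.

[9] J. Gasser and H. Leutwyler, Nucl. Phys. B250 (1985) 465.

[10] J. Wess and B. Zumino, Phys. Lett. 37B (1971) 95; E. Witten, Nucl. Phys. B223 (1983) 422.

[11] A.A. Andrianov, D. Espriu and A. Prats, *Chiral dynamics from the hadronic string: general formalism*, hep-th/0507212.

[12] T. Sakai and S. Sugimoto, hep-th/0412141; see also D.T. Son and M.A. Stephanov, hep-ph/0304182.

[13] R. Casero, E. Kiritsis and A. Paredes, hep-th/0702155.

[14] P. Kraus and F. Larsen, hep-th/0012198; T. Takayanagi, S. Terashima and T. Uesugi, hep-th/0012210.

[15] K. Bardakci and H. Ruegg, Phys. Lett. 28B (1969) 671.

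[16] *The Odd-Intrinsic-Parity Sector of High-Energy Meson Scattering in Holographic QCD*, arXiv:2612.49025.

[17] T. Asakawa, S. Sugimoto and S. Terashima, hep-th/0212188.

[18] A. Connes, *Noncommutative Geometry*, Academic Press, 1994.

[19] J.L. Mañes, Nucl. Phys. B250 (1985) 369.

[20] S.L. Adler, Phys. Rev. 137 (1965) B1022; for flavor-ordered amplitudes, K. Kampf, J. Novotný and J. Trnka, arXiv:1304.3048.

[21] B. Henning, X. Lu, T. Melia and H. Murayama, arXiv:1706.08520.

[22] M. Polyakov and V. Vereshagin, Phys. Rev. D54 (1996) 1112.
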